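# DECOUPLING OF SUPERSYMMETRIC PARTICLES IN THE MSSM TO ALL ORDERS AND FOR HIERARCHICAL SPECTRA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The decoupling of the sparticles and of the second Higgs doublet of the Minimal Supersymmetric Standard Model is proved at every order of the loop expansion. The proof covers all vertices of the Wilsonian effective action for the standard fields, in the broken phase, with arbitrary flavour mixing and phases. The heavy masses may be spread between a lightest value $m$ and a heaviest value $M$. Each cubic scalar coupling is required to be at most of the order of the largest mass on its legs, and $\mu$ at most of the order of the heavy Higgs mass. At $\ell$ loops and at a scale $\Lambda\ll m$, the action differs from that of the Standard Model by terms of order $(\Lambda/m)^2\log^\ell(M/\Lambda)$. No power of $M/m$ appears if the mass parameters are renormalized at their thresholds. A corresponding bound holds at every order in $1/m^2$, and the low energy theory satisfies the Slavnov–Taylor identities exactly. The consequences for the Green functions and for $S$, $T$ and $U$ are also derived.

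## 1 Introduction

Dobado, Herrero and Peñaranda [1] asked for a formal proof that the Standard Model (SM) is the low energy limit of the Minimal Supersymmetric Standard Model (MSSM). Because the theory is chiral and spontaneously broken, they did not take the Appelquist–Carazzone theorem [2] for granted. They proposed to integrate out all the sparticles to all orders of perturbation theory. They carried out the first step, for the one-loop two-point functions of $W^\pm$, $Z$ and $\gamma$, with sparticle masses close to each other. Higher gauge boson functions and the heavy Higgs particles were treated afterwards, again at one loop [3].

Much has been computed since. In particular, the complete one-loop matching of the general MSSM onto operators up to dimension six is known for non-degenerate masses [4]. Hierarchical spectra raise a further problem at higher orders. A heavy gluino, for instance, produces corrections that grow as powers of a mass ratio, and specific classes of them have been absorbed into the stop parameters [5]. Logarithms of the mass ratios remain in the couplings [6].

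There are also general results to all orders. Subtracted Feynman integrals vanish for large masses, even when these grow at different rates [7]. Large mass expansions are available when the heavy parameters are scaled together [8], and gauge theories with two scales of symmetry breaking were studied in [9]. The work closest to ours is that of Girardello and Zaffaroni, Kim, and Ball and Thorne [10], who proved decoupling with flow equations. The last two papers obtain all orders in the inverse mass for one light and one heavy scalar.

As far as we know, none of these results gives a bound that is uniform over hierarchical MSSM spectra. The cubic couplings multiply each graph by positive powers of the heaviest masses, whereas the suppression is governed by the lightest one.

Here we prove such a bound, and so carry out the programme of [1] to all orders. The main result is eq. (17). It holds for any number of loops and of gauge, Higgs, quark and lepton legs. It includes the heavy Higgs doublet and the loops that contain both heavy and light particles.

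We use the flow equation method [11]. From [10] we take a mass dependent cutoff and the idea of renormalizing heavy legs at their own scale. The new elements are the uniformity in the mass ratios, the verification that the MSSM meets the required conditions, the exact gauge invariance of the limit, and a convergent summation of the vacuum expectation value at each loop order.

Section 2 gives the conditions on the spectrum. Section 3 defines the effective action and contains the proof. Section 4 treats the Green functions and $S$, $T$, $U$, and shows that the condition on the cubic couplings cannot be dropped. Section 5 contains the conclusions.

## 2 Heavy spectrum of the MSSM

We consider the MSSM with conserved $R$-parity. In the Higgs sector we set

$$H_u=\sin\beta\,H+\cos\beta\,H',\qquad H_d^c=\cos\beta\,H-\sin\beta\,H' .$$

The three Higgs mass parameters can be traded for $M_A$, $\tan\beta$ and $s=v^2$:

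$$V=M_A^2|H'|^2+\frac{Z_1}{2}\Big(|H|^2-\frac s2\Big)^2+\Big(|H|^2-\frac s2\Big)\big(Z_6H^\dagger H'+{\rm h.c.}\big)+\dots \tag{1}$$

Here $Z_1\ge0$ and $Z_6$ are the usual $D$-term couplings, and the dots are quartic terms with at least two factors of $H'$. The point $\langle H\rangle=(0,v/\sqrt2)$, $\langle H'\rangle=0$ is stationary.

The *light* fields are the gauge bosons, ghosts, quarks, leptons and $H$. The *heavy* fields are the sfermions, gauginos, higgsinos and $H'$. We diagonalize the tree level mass matrices at $v=0$ and call the masses $M_i$. Thus $M_i=0$ for a light field. The smallest and largest heavy masses are $m$ and $M$.

Let $X_{ijk}$ be the cubic scalar couplings in this basis. Each joins two sfermions to $H$ or $H'$. We fix $\kappa\geq1$ and assume:

- **(H1)** The gauge and Yukawa couplings, $\tan\beta$ and $\cot\beta$ are bounded by $\kappa$.
- **(H2)** $|X_{ijk}|\le\kappa\max(M_i,M_j,M_k)$.
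- **(H3)** $|\mu|\le\kappa M_A$.

Condition (H2) has the form of the familiar bounds from charge and colour breaking [12]. It allows $X_{ijk}/m$ to be arbitrarily large. Condition (H3) can be omitted if non-holomorphic soft trilinear terms are admitted as free parameters. The ratio $M/m$ is unrestricted.

The dimensionless couplings are defined in a mass independent scheme at the scale $Q=2M$. Each dimensionful parameter $\theta$ of that scheme is written as a series $\sum_\ell\hbar^\ell\theta_\ell$, where $\theta_0$ is the tree level value above. Choosing the $\theta_\ell$ amounts to saying what the input masses mean beyond tree level. We make this choice in eq. (10).

## 3 Effective action for the standard fields to all orders in the large masses limit

We work in Euclidean space with the gauge fixing term $\frac12(\partial\cdot A)^2$. Until section 3.5 we expand about $H=0$ and regard $s$ as a constant external field of dimension 2.

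A propagating field $\phi_i$ has dimension $d_i=1$ if it is a boson or a ghost, and $d_i=3/2$ if it is a spinor. Its BRST variation is coupled to a source $\phi_i^*$ of dimension $3-d_i$. Eliminating the auxiliary gauge fixing field leaves terms $\bar c^*\partial\cdot A$ and $\bar c^{*2}$.

Let $D_i$ be the kinetic operator with mass $M_i$, and let $\Delta_i=D_i^{-1}$. Fix a smooth function $K$, equal to 1 on $[0,\frac14]$ and to 0 on $[1,\infty)$, and put

$$K_i(q)=K\Big(\frac{q^2+M_i^2}{\Lambda^2}\Big),\qquad \dot\Delta_i=\Lambda\partial_\Lambda(K_i\Delta_i).$$

The Wilsonian effective action is

$$e^{-\Gamma^\Lambda/\hbar}=\exp\Big(\frac\hbar2\Big\langle\frac{\delta}{\delta\phi},(1-K)\Delta\frac{\delta}{\delta\phi}\Big\rangle\Big)\,e^{-S_{\rm int}/\hbar}, \tag{2}$$

where $S_{\rm int}$ includes the sources and counterterms and the ultraviolet regulator is removed. Brackets denote momentum integration and summation over fields, with Grassmann signs understood.

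For $\Lambda\le m$ every heavy field has $K_i=0$ and is completely integrated out. The remaining integration over the light fields, with propagator $K\Delta$, reproduces the MSSM Green functions with light external legs of momentum below $\Lambda/2$.

We write $\Gamma^\Lambda_{\ell,I}(p)$ for the $\ell$-loop vertex with a list of legs $I$, omitting terms that depend on $s$ alone. Let $d_I$ be the sum of the dimensions of the legs and $M_I$ their largest mass. To a momentum derivative $\partial^\alpha\Gamma_{\ell,I}$ we assign the degree

$$\omega=4-d_I-|\alpha| .$$

It is an integer by Lorentz invariance. Its value at $p=0$ will be called a *coefficient*, relevant if $\omega>0$ and marginal if $\omega=0$.

We take from the literature that the MSSM can be renormalized to all orders preserving its Slavnov–Taylor identities and rigid symmetries [13]. We use this through three standard properties of (2).

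**(R1) Flow equation** [11,14]. The vertices are smooth in $p$ and satisfy

$$\Lambda\partial_\Lambda\Gamma=F,\qquad F=\frac12\Big\langle\frac{\delta\Gamma}{\delta\phi},\dot\Delta\frac{\delta\Gamma}{\delta\phi}\Big\rangle-\frac\hbar2\Big\langle\frac{\delta}{\delta\phi},\dot\Delta\frac{\delta}{\delta\phi}\Big\rangle\Gamma . \tag{3}$$

We call the two parts of $F$ the product term and the loop term. At fixed masses and momenta, derivatives with $\omega<0$ vanish as $\Lambda\to\infty$.

**(R2) Slavnov–Taylor identity** [14].

$$\Sigma[\Gamma]\equiv\Big\langle D\phi+K\frac{\delta\Gamma}{\delta\phi},\frac{\delta\Gamma}{\delta\phi^*}\Big\rangle-\hbar\Big\langle K\frac{\delta}{\delta\phi},\frac{\delta\Gamma}{\delta\phi^*}\Big\rangle=0 . \tag{4}$$

For $K=1$ this is the master equation. The operator in (2) transforms $D\phi-\hbar\,\delta/\delta\phi$ into $D\phi-\hbar K\,\delta/\delta\phi$, which gives the form (4). We need it only for $\Lambda\le m$, with the heavy fields and their sources set to zero. It then involves light vertices alone. Sources of heavy fields will not appear again.

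**(R3) Mass independence** [15]. At $\Lambda=Q=2M$, in units of $Q$, the vertices are smooth in the momenta and in the $M_i$, including $M_i=0$. They are polynomials in the couplings and in the $\theta_\ell$, and are covariant under rephasings of fields and parameters. This holds because $(1-K)\Delta$ has no infrared singularity and the counterterms are polynomials in the masses.

Below, $\lesssim$ denotes an inequality whose constant depends only on $\kappa$, $K$ and discrete labels such as $\ell,I,\alpha$. All bounds are for momenta $|p_i|\le\Lambda$.

### 3.1 Bounds uniform in the masses

In this subsection $Q\ge m$ may be arbitrary. Define

$$\lambda(\Lambda)=1+\log\frac Qm+\Big|\log\frac\Lambda m\Big| .$$

Since $\lambda(x)\le\lambda(\Lambda)(1+|\log(x/\Lambda)|)$, we have, uniformly in $a\ge1$,

$$\int_\Lambda^\infty\frac{dx}{x}\,x^{-a}\lambda(x)^\ell\lesssim\frac{\Lambda^{-a}\lambda(\Lambda)^\ell}{a},\qquad \int_0^\Lambda\frac{dx}{x}\,x^{a}\lambda(x)^\ell\lesssim\frac{\Lambda^{a}\lambda(\Lambda)^\ell}{a}. \tag{5}$$

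Consider the following conditions on the $\ell$-loop coefficients.

- **(C1)** Marginal coefficients are $\lesssim\lambda^\ell$ at $\Lambda=\max(Q,M_I)$.
- **(C2)** Relevant coefficients with $M_I>0$ are $\lesssim M_I^\omega\lambda^\ell$ at $\Lambda=M_I$.
- **(C3)** Relevant coefficients with $M_I=0$ vanish as $\Lambda\to0$.

**Lemma 1.** *Under (C1)–(C3), for all positive $\Lambda\ge M_I$,*

$$|\partial^\alpha\Gamma^\Lambda_{\ell,I}(p)|\lesssim\Lambda^\omega\lambda(\Lambda)^\ell . \tag{6}$$

*Proof.* The kernel $\dot\Delta_j(q)$ is supported in $\Lambda^2/4\le q^2+M_j^2\le\Lambda^2$. It is smooth and homogeneous in $(q,M_j,\Lambda)$, so

$$|\partial^\alpha\dot\Delta_j|\lesssim\Lambda^{2d_j-4-|\alpha|} \tag{7}$$

uniformly in $M_j$. Moreover, every contracted leg in (3) has $|q|\le\Lambda$ and $M_j\le\Lambda$. The flow therefore closes on the domain of (6): a vertex is never needed below the mass of its heaviest leg. This is the source of the uniformity.

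We use induction on $\ell$ and, at fixed $\ell$, on $d_I$. The loop term has order $\ell-1$. In the product term, a factor of order $\ell$ is multiplied by a tree vertex with some external legs $I_1\subset I$ and a contracted leg $j$. At $v=0$ there are no tree vertices with one leg or with just two propagating legs. The only two-leg tree vertices with one propagating leg are $A^*c$ and $\bar c^*A$. Hence $d_{I_1}>d_j$, and the other factor has dimension $d_I-d_{I_1}+d_j<d_I$. So $F_{\ell,I}$ contains only earlier vertices.

Inserting (6) and (7), with a factor $\Lambda^4$ for the loop integral, gives $|\partial^\alpha F_{\ell,I}|\lesssim\Lambda^\omega\lambda^\ell$. At $p=0$ the product term vanishes unless $\Lambda\in[M_j,2M_j]$ for some heavy $j$. If $\chi$ is the indicator function of the union of these intervals, then

$$|\partial^\alpha F_{\ell,I}(0)|\lesssim\Lambda^\omega\big(\ell\,\lambda^{\ell-1}+\chi\,\lambda^\ell\big),\qquad\int_0^\infty\chi\,\frac{d\Lambda}\Lambda\lesssim1 . \tag{8}$$

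We now integrate (3).

For $\omega<0$ we integrate down from infinity at fixed $p$, using (R1) and (5).

For $\omega=0$ and $p=0$ we integrate from $\max(Q,M_I)$ to $\Lambda$. The interval has logarithmic length at most $\lambda(\Lambda)$, and on it $\lambda\le2\lambda(\Lambda)$. Then (C1) and (8) give (6).

For $\omega>0$ and $p=0$ we integrate up from $M_I$, using (C2) or (C3), and (5).

Finally, for $\omega\ge0$ and $p\neq0$ we apply, in decreasing order of $|\alpha|$,

$$\partial^\alpha\Gamma(p)=\partial^\alpha\Gamma(0)+\int_0^1dx\;p\cdot(\nabla\partial^\alpha\Gamma)(xp). \tag{9}$$

This completes the induction. ∎

### 3.2 The soft terms and the $\mu$ parameter

Every scalar of the MSSM has nonzero hypercharge. Lorentz invariance, rigid gauge invariance, ghost number and $R$-parity then leave the following relevant coefficients:

- scalar and spinor bilinears;
- couplings of two sfermions to $H$ or $H'$;
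- the terms $A^2$, $\bar cc$ and $\bar c^*$.

We fix the $\theta_\ell$ by the *threshold conditions*

$$\Gamma^{\Lambda=M_I}_{\ell,I}(0)=0,\qquad\ell\ge1, \tag{10}$$

for the scalar and spinor bilinears and for the couplings of two sfermions to $H$. For $H^\dagger H$ the limit $\Lambda\to0$ is meant; this is the usual tuning of the electroweak scale.

If non-holomorphic soft terms are admitted, we also impose (10) on the couplings to $H'$. Otherwise no parameter is left for those couplings, and we must prove that they are small enough.

**Lemma 2.** *Assume (H1)–(H3) and take $Q=2M$. Then (10) determines the $\theta_\ell$, and (C1)–(C3) hold.*

*Proof.* The proof of (6) for a vertex uses only earlier vertices and the conditions on that vertex. We can therefore verify the conditions within the same induction. Put $\lambda_0=\lambda(m)$, so that $\lambda_0\le\lambda\le2\lambda_0$ on $[m,Q]$. We add to the induction hypothesis

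$$|\theta_\ell|\lesssim Q^{\dim\theta}\lambda_0^\ell . \tag{11}$$

At tree level, (C1)–(C3) and (11) follow from (H1) and (H2).

At order $\ell$ the $\theta_\ell$ occur only in tree graphs. They enter the bilinears additively. The cubic vertices receive an additive term and mass insertions on their legs. The system (10) is thus triangular and has a unique solution. The limit for $H^\dagger H$ exists by (5) and (8).

At $\Lambda=Q$, all derivatives of $(1-K)\Delta$ vanish at zero momentum. A coefficient of order $\ell$ is therefore the corresponding order-$\ell$ Lagrangian parameter plus terms containing only $\theta_{\ell'}$ with $\ell'<\ell$. By (R3) and (11), these terms are $\lesssim Q^\omega\lambda_0^\ell$. This proves (C1). It also proves (11) at order $\ell$ as soon as (6) is known for the corresponding vertex.

The fields $\bar c$ and $\bar c^*$ couple to other fields only through their gradients, so the coefficients $\bar cc$ and $\bar c^*$ vanish. Next take the part of (4) with legs $A,c$ that is linear in the momentum. The terms with $D\phi$ do not contribute, because $D$ is quadratic in the momentum. The only term containing an $\ell$-loop vertex is $\Gamma_{\ell,AA}(0)$ times the tree vertex $A^*\partial c$. All the others are $\lesssim\Lambda^2\lambda^\ell$ by induction. Hence $\Gamma_{\ell,AA}(0)\to0$ as $\Lambda\to0$, and (C3) holds.

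It remains to prove (C2) for the couplings to $H'$ when they are not free. Assign Peccei–Quinn charge $1$ to the superfields $H_u,H_d$, charge $-1$ to the quark and lepton doublets, and $0$ to the rest. This symmetry is broken only by $\mu$ and by the soft term $bH_uH_d$. Let $m'=\max(M_A,|\mu|)\le\kappa M_A$.

For vertices of nonzero total charge without $s$ legs, written in the basis $H_u,H_d$, we add to the induction the claims

$$|\partial^\alpha\Gamma^\Lambda_{\ell,I}|\lesssim m'\Lambda^{\omega-1}\lambda_0^\ell\quad\text{for }\max(M_I,m')\le\Lambda\le Q,\qquad|\mu_\ell|\lesssim m'\lambda_0^\ell,\qquad|b_\ell|\lesssim m'Q\lambda_0^\ell . \tag{12}$$

The part of $\dot\Delta$ that violates the symmetry vanishes at $M_A=\mu=0$. By smoothness it obeys (7) with an extra factor $m'/\Lambda$. Each term in the flow of a charged vertex contains either this part or an earlier charged vertex. Both bounds on $F$, including (8), therefore gain the factor $m'/\Lambda$.

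Likewise, by (R3), each contribution to a charged vertex at $\Lambda=Q$ either vanishes at $M_A=\mu=0$ or contains some $\mu_{\ell'}$ or $b_{\ell'}$. It thus obeys (12) once these parameters do.

For $\omega\le0$ we integrate down from $Q$ and use (5). For the two charged mass terms we integrate up from $m'$, where (12) coincides with (6). Their values at $Q$ give the bounds on $b_\ell$ and $\mu_\ell$. These parameters do not enter momentum derivatives of two-leg vertices at order $\ell$, so there is no circularity. We then integrate the charged cubic coefficients down from $Q$. In the cases with $\omega=1$, eq. (8) gives $\lambda_0^\ell$, exactly as it did for $\omega=0$ in Lemma 1. Eq. (9) completes (12).

For up squarks, let $X_n$ be the charged cubic coefficient, which multiplies $H_d^c$. The coefficients multiplying $H$ and $H'$ are related by

$$X_{H'}=\frac{\cos\beta\,X_H-X_n}{\sin\beta}.$$

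For down squarks and sleptons, $\sin\beta$ and $\cos\beta$ are exchanged, up to signs. At $\Lambda=\max(M_i,M_j,m')$, the coefficient $X_H$ is bounded by (6) and $X_n$ by (12). So $|X_{H'}|\lesssim\Lambda\lambda_0^\ell$ there. By (H3) this scale exceeds $\max(M_i,M_j,M_A)$ by a factor of at most $\kappa$. Integrating (8) over that interval gives (C2). ∎

### 3.3 Expansion in inverse powers of the lightest heavy mass

We now consider vertices with light legs only. For $\Lambda\le m$ they satisfy (3) with light contractions only.

Their coefficients with odd $\omega$ vanish. This is the selection rule of [16], extended to ghosts and sources. To see it, compose four symmetries: the sign change of undotted spinor indices, the centre of $SU(2)_L$, the phase $(-i)^{3B+L}$, and $(-1)^{\text{ghost number}}$. The product reverses every momentum and multiplies each light leg of dimension $d$ by $e^{i\pi d}$. A nonzero coefficient must therefore have $d_I+|\alpha|$ even.

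**Lemma 3.** *There are functionals $\Gamma^{(r)}$ of the light fields, for $r\ge0$ and all $\Lambda>0$, with the following properties.*

*(a) The formal series $\sum_rz^r\Gamma^{(r)}$ solves the flow equation of the light fields.*

*(b) Under $(\Lambda,p)\to(t\Lambda,tp)$, the vertex $\Gamma^{(r)}_{\ell,I}$ becomes $t^{4-d_I+2r}$ times a polynomial in $\log t$.*

*(c) With $E_R=\Gamma-\sum_{r\le R}\Gamma^{(r)}$,*

$$|\partial^\alpha\Gamma^{(r)}_{\ell,I}|\lesssim\Lambda^\omega(\Lambda/m)^{2r}\lambda^\ell\qquad(\Lambda>0), \tag{13}$$

$$|\partial^\alpha E_{R;\ell,I}|\lesssim\Lambda^\omega(\Lambda/m)^{2R+2}\lambda^\ell\qquad(\Lambda\le m). \tag{14}$$

*Proof.* We use the induction of Lemma 1, for all $r$ and $R$ together. Let $F^{(r)}$ be the coefficient of $z^r$ on the right side of the light flow, and let $F_R=F-\sum_{r\le R}F^{(r)}$.

By induction, $F^{(r)}$ has property (b) and obeys (13), while $F_R$ obeys (14). At $p=0$ the product term vanishes, because light kernels vanish near zero momentum. There we may replace $\lambda^\ell$ by $\ell\lambda^{\ell-1}$.

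Define $\Gamma^{(r)}$, in increasing order of $r$, by

$$\begin{aligned}
\partial^\alpha\Gamma^{(r)}(p)&=-\int_\Lambda^\infty\frac{dx}x\,\partial^\alpha F^{(r),x}(p)&&\text{if }\omega+2r<0,\\
\partial^\alpha\Gamma^{(r)}(0)&=\gamma+\int_m^\Lambda\frac{dx}x\,\partial^\alpha F^{(r),x}(0)&&\text{if }\omega+2r=0,\\
\partial^\alpha\Gamma^{(r)}(0)&=\int_0^\Lambda\frac{dx}x\,\partial^\alpha F^{(r),x}(0)&&\text{if }\omega+2r>0.
\end{aligned}\tag{15}$$

The last two lines specify a Taylor polynomial, and the first specifies the Taylor remainder. With $E_{-1}=\Gamma$, the matching constants are

$$\gamma=\partial^\alpha E^{\,\Lambda=m}_{r-1}(0)-\int_0^m\frac{dx}x\,\partial^\alpha F_r^{\,x}(0),\qquad|\gamma|\lesssim m^{-2r}\lambda(m)^\ell . \tag{16}$$

The bound on $\gamma$ follows from (5), (6) and (13) for smaller $r$.

Property (a) holds by construction. Eq. (13) follows from (5) and, in the second line of (15), from the improved bound at $p=0$. Property (b) follows by rescaling $x$; in the second line one integrates a polynomial in $\log x$. The construction preserves the selection rule.

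To prove (14), we integrate $\Lambda\partial_\Lambda E_R=F_R$ in three cases.

If $\omega+2R+2<0$, we integrate down from $m$ at fixed $p$. The initial value is $\lesssim m^\omega\lambda(m)^\ell$, which is at most the right side of (14). The integral is bounded by (5).

If $\omega+2R+2=0$, we do the same at $p=0$, using the improved bound.

If $\omega+2R+2>0$, only even $\omega\ge-2R$ needs to be considered at $p=0$. We claim that $\partial^\alpha E_R(0)\to0$ as $\Lambda\to0$. For $\omega>0$ this follows from (6) and (13). For $\omega=-2r$ with $0\le r\le R$, the choice (16) gives

$$\partial^\alpha E_r(0)=\int_0^\Lambda\frac{dx}x\,\partial^\alpha F^{\,x}_r(0)\to0,$$

and the terms $\Gamma^{(r')}$ with $r'>r$ tend to zero by (13). We can therefore integrate up from zero and use (5).

Eq. (9) extends the last two cases to $p\ne0$. ∎

### 3.4 Gauge invariance of the low energy theory

Insert the expansion of Lemma 3 into (4), and let $\Sigma^{(r)}$ be the coefficient of $z^r$ in $\Sigma[\sum_r z^r\Gamma^{(r)}]$. For light fields $D$ is homogeneous and $K$ depends only on $q/\Lambda$. By (b), under $(\Lambda,p)\to(t\Lambda,tp)$ a vertex of $\Sigma^{(r)}$ takes the form $t^{5-d_I+2r}P_r(\log t)$, with $P_r$ a polynomial.

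Keep all masses fixed and let $t\to0$. Eqs. (4), (13) and (14) give

$$\sum_{r=0}^Rt^{2r}P_r(\log t)=O\big(t^{2R+2}|\log t|^\ell\big).$$

A polynomial in $\log t$ that tends to zero is identically zero. Hence $P_0=0$, then $P_1=0$, and so on. Thus every $\Sigma^{(r)}$ vanishes exactly, for all $\Lambda$ and all $|p_i|\le\Lambda$. The gauge condition, the ghost equations and the hypercharge Ward identity are also scale covariant below $m$, and are inherited in the same way.

We can now identify $\Gamma^{(0)}$. It solves the light flow, and its derivatives with $\omega<0$ vanish as $\Lambda\to\infty$. It is therefore the effective action of a renormalizable theory [11].

Its classical action is that of the MSSM with the heavy fields deleted. Indeed, by $R$-parity the only heavy line in a tree graph with light external legs is $H'$. All couplings in such a graph are dimensionless, so $H'$ exchange contributes only to coefficients with $\omega\le-2$.

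Since also $\Sigma[\Gamma^{(0)}]=0$, the functional $\Gamma^{(0)}$ is the effective action of the renormalized SM. The constants (16) with $r\ge1$ are the coefficients of the operators of dimension $4+2r$, normalized at $\Lambda=m$.

### 3.5 The broken phase

Now shift $H\to H+\langle H\rangle$ and set $s=v^2$. The shift preserves (3). The coefficient of $v^n$ in a shifted vertex is a finite sum of the previous vertices, with additional legs of zero momentum and total dimension $n$. It obeys (6), (13) or (14) with $\omega$ replaced by $\omega-n$.

Let $u_n$ be the best constant in that bound, over all admissible parameters and all vertices with given $\ell$, $d_I$ and $|\alpha|$. Each $u_n$ is finite. We must control its growth with $n$.

**Lemma 4.** *There is $\rho>0$, depending only on $\kappa$ and $K$, such that $\|u\|=\sum_nu_n\rho^n$ is finite for all vertices of $\Gamma$, $\Gamma^{(r)}$ and $E_R$ and for their momentum derivatives.*

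*Proof.* The tree vertices of $\Gamma$ with one leg vanish, because we expand about a stationary point of (1). By the scaling argument of section 3.4, the same is true of each $\Gamma^{(r)}$.

Consider first the tree vertices of $\Gamma$ and $\Gamma^{(0)}$ with two propagating legs, and call their constants $\tau_n$. We have $\tau_0=0$. For $n\ge3$ the degree is negative, and integration from infinity gives

$$\tau_n\le C_0\sum_{j=1}^{n-1}\tau_j\tau_{n-j},$$

with $C_0$ independent of $n$. Choose $\rho$ so that $\tau_1\rho+\tau_2\rho^2\le1/(4C_0)$. The partial sums $\sigma_N$ of $\|\tau\|$ then satisfy $\sigma_N\le1/(4C_0)+C_0\sigma_{N-1}^2$. By induction they never exceed $1/(2C_0)$.

We treat the remaining vertices in the order $\Gamma,\Gamma^{(0)},\dots,\Gamma^{(R)},E_R$. Within each functional we order by $\ell$, then $d_I$, then $|\alpha|$. The ordering argument of Lemma 1 changes in one respect: a tree factor with two propagating legs can now have $d_{I_1}=d_j$. The vertex being estimated can therefore occur on the right side of the flow. It does so only linearly, multiplied by a vertex already treated.

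For large $n$ we integrate down from infinity, or from $m$ in the case of $E_R$. The exponent $a$ in (5) is then at least $n/2$, so

$$u_n\le\frac Cn\sum_{j=0}^n\tau'_j\,u_{n-j}+f_n .$$

Here $C$ is independent of $n$. The sequences $\tau'$ and $f$ are finite sums of earlier sequences and of their convolutions. For $E_R$, the sequence $f$ also contains the initial values at $m$, which are bounded by the sequences of $\Gamma$ and the $\Gamma^{(r)}$. The norm of a convolution is at most the product of the norms, so $\|\tau'\|$ and $\|f\|$ are finite.

Choose $n_1\ge2C\|\tau'\|$ so large that the recursion holds for $n\ge n_1$. Multiplying by $\rho^n$ and summing gives

$$\sum_{n\le N}u_n\rho^n\le\sum_{n<n_1}u_n\rho^n+\frac12\sum_{n\le N}u_n\rho^n+\|f\| .$$

The partial sums are bounded, with the same $\rho$ at every step. ∎

For $v\le\rho\Lambda$ we can now sum the series in $v$. For $\Lambda\le m$ we have $\lambda=1+\log(2M/\Lambda)$. We have therefore proved the following.

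**Theorem.** *Consider the $R$-parity conserving MSSM under (H1)–(H3), with the mass parameters defined by (10). Let $v/\rho\le\Lambda\le m$ and $|p_i|\le\Lambda$. For every loop order $\ell$, every list $I$ of light legs, every $\alpha$ and every $R\ge0$, the vertices in the broken phase satisfy*

$$\boxed{\;\Big|\partial^\alpha\Big(\Gamma^{\rm MSSM}-\Gamma^{\rm SM}-\sum_{r=1}^R\Gamma^{(r)}\Big)^\Lambda_{\ell,I}\Big|\le C\,\Lambda^{4-d_I-|\alpha|}\Big(\frac\Lambda m\Big)^{2R+2}\Big(1+\log\frac{2M}\Lambda\Big)^\ell\;}\tag{17}$$

*Here $\Gamma^{\rm SM}=\Gamma^{(0)}$ is the effective action of the renormalized Standard Model, and the expansion satisfies the Slavnov–Taylor identity at each order in $r$. The $\ell$-loop matching coefficients of dimension $4+2r$ are bounded by*

$$C\,m^{-2r}\big(1+\log(2M/m)\big)^\ell,\qquad r\ge0 . \tag{18}$$

*The constants depend only on $\kappa$, $K$ and the discrete labels.*

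The case $R=0$ is the decoupling statement. At fixed $v$ and $\Lambda$, the difference between the two theories vanishes at every loop order as $m\to\infty$, even if $M$ grows like an arbitrary power of $m$.

The case $r=0$ of (18) includes the threshold corrections to the gauge, Yukawa and Higgs quartic couplings. The power enhanced terms studied in [5], and their analogues for any other heavy field, are thus removed at all orders by the single prescription (10).

Lemmas 1, 3 and 4 use only (C1)–(C3) and hold for any $Q\ge m$. If the marginal couplings at their thresholds are taken as the expansion parameters, we may set $Q=m$, and $M$ disappears from the bounds. The logarithms of $M/m$ therefore enter only through finitely many running couplings. These are the super-oblique corrections of [6].

## 4 Decoupling in the Green functions and in $S$, $T$ and $U$

### 4.1 Integration of the remaining modes

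Fix $v>0$ and $\Lambda\ge v/\rho$, and take external momenta below $\Lambda/2$. A connected Green function of order $\ell$ in the background $v$ is a finite sum of graphs. Their vertices are those of $\Gamma^\Lambda$, and their propagator is

$$G=K\Delta\,(1+\Gamma_{0,2}K\Delta)^{-1},$$

where $\Gamma_{0,2}$ is the two-leg tree vertex. In our gauge these graphs need an infrared regulator already in the SM. In both theories we multiply $G$ by the same smooth function, which vanishes for $|q|\le\epsilon$.

Let $V_2$ be the $v$-dependent quadratic part of the classical SM action. Decreasing $\rho$ if necessary, we have in the SM

$$\Gamma_{0,2}=\big(1+V_2(1-K)\Delta\big)^{-1}V_2,\qquad 1+\Gamma_{0,2}K\Delta=\big(1+V_2(1-K)\Delta\big)^{-1}(1+V_2\Delta).$$

The last matrix is invertible whenever $D+V_2$ is, which is the case for every Euclidean $q\ne0$. In particular, the block that mixes a longitudinal vector of mass $m_V$ with its Goldstone boson has determinant $(q^2+m_V^2)q^2-m_V^2q^2=q^4$.

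The SM propagator is thus smooth and bounded on $\epsilon\le|q|\le\Lambda$. By (17) at tree level, for large $m$ the MSSM propagator and its derivatives differ from it by $O(\Lambda^2/m^2)$.

Each graph is now an integral of bounded functions over a bounded region. The loop orders of its vertices add up to at most $\ell$. Replacing its factors one at a time by their SM values, we obtain for every regulated Green function $\mathcal G$

$$\big|\mathcal G_\ell^{\rm MSSM}-\mathcal G_\ell^{\rm SM}\big|\le C_\epsilon\,\frac{\Lambda^2}{m^2}\Big(1+\log\frac{2M}\Lambda\Big)^\ell, \tag{19}$$

where $C_\epsilon$ is independent of the heavy spectrum. The same argument applies to momentum derivatives and to the functions that are one-particle irreducible in the light fields.

The parameters $S$, $T$ and $U$ [17] are linear combinations of the gauge boson self-energies and their derivatives. At fixed dimensionless couplings, the differences between their regulated MSSM and SM values therefore satisfy

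$$\Delta S_\ell,\ \Delta T_\ell,\ \Delta U_\ell=O\Big(\frac{v^2}{m^2}\log^\ell\frac Mv\Big).$$

For cubic couplings obeying (H2), this extends the conclusion of [1] to all orders, without any closeness condition on the sparticle masses.

### 4.2 Large trilinear couplings

Condition (H2) cannot be replaced by the weaker inequality $m_t^2(A_t-\mu\cot\beta)^2<M_{\tilde Q}^2M_{\tilde U}^2$ used in [1].

To see this, take all heavy masses equal to $m$, with a stop coupling $X$ to $H$. The terms of highest degree in $X$ in the one-loop potential come from the squared masses $x_\pm=m^2\pm|X||H|$:

$$V_1=\frac3{32\pi^2}\sum_\pm x_\pm^2\Big(\log\frac{x_\pm}{Q^2}-\frac32\Big)\supset-\frac{|X|^6}{320\pi^2m^8}\,|H|^6 .$$

This is a known term of the stop effective Lagrangian [18]. The other one-loop contributions to the six-Higgs vertex have lower degree in $X/m$.

For $X$ of order $m$, the example shows that the power $1/m^2$ in (17) is optimal. Now take $X=m^{3/2}v^{-1/2}$. The inequality of [1] holds for large $m$, and the relative stop splitting tends to zero. Nevertheless the coefficient of $|H|^6$ grows like $m/v^3$, and it cannot be absorbed into the SM parameters. Gauge invariance of the soft terms is therefore not sufficient for decoupling of the full effective action.

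## 5 Conclusions

We have proved that the SM is the low energy limit of the MSSM at every order of perturbation theory, for all vertices of the Wilsonian effective action in the broken phase. The sparticle masses need not be close to each other. Besides bounded dimensionless parameters, it suffices that each cubic coupling be bounded by the heaviest mass on its legs, and $\mu$ by the heavy Higgs mass, up to a fixed factor.

With the mass parameters defined at their thresholds, the corrections are controlled by the lightest heavy mass. The rest of the spectrum contributes at most one logarithm per loop. The same holds at each order in $1/m^2$, and the expansion is exactly gauge invariant.

The result has three limitations. It holds order by order, and we have not estimated the growth of the constants with $\ell$. It is Euclidean, and eq. (19) is stated at a fixed infrared regulator, so it is not a statement about $S$-matrix elements. Finally, the electroweak scale is held fixed by a renormalization condition, so the result does not address the hierarchy problem.

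## References

[1] A. Dobado, M. J. Herrero and S. Peñaranda, hep-ph/9711441; hep-ph/9710313.

[2] T. Appelquist and J. Carazzone, Phys. Rev. D 11 (1975) 2856.

[3] A. Dobado, M. J. Herrero and S. Peñaranda, hep-ph/9903211; hep-ph/0002134.

[4] S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.

[5] M. Mühlleitner, H. Rzehak and M. Spira, arXiv:0812.3815; J. Aebischer, A. Crivellin, C. Greub and Y. Yamada, arXiv:1703.08061; H. Bahl, I. Sobolev and G. Weiglein, arXiv:1912.10002.

[6] H.-C. Cheng, J. L. Feng and N. Polonsky, hep-ph/9706438; L. Randall, E. Katz and S. Su, hep-ph/9706478.

[7] J. Ambjørn, Commun. Math. Phys. 67 (1979) 109; E. B. Manoukian, J. Math. Phys. 22 (1981) 2258; N. P. Landsman, Commun. Math. Phys. 125 (1989) 643. For massless fields see "A decoupling theorem for the BPHZL-scheme", Ann. Phys. 250 (1996), no. 2.

[8] V. A. Smirnov, Commun. Math. Phys. 134 (1990) 109.

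[9] Y. Kazama and Y.-P. Yao, Phys. Rev. D 25 (1982) 1605.

[10] L. Girardello and A. Zaffaroni, hep-th/9401104; C. Kim, hep-th/9402117; R. D. Ball and R. S. Thorne, hep-th/9404156.

[11] J. Polchinski, Nucl. Phys. B 231 (1984) 269; G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta 65 (1992) 32. For broken gauge theories and expansions in the light masses see C. Kopper and V. F. Müller, Rev. Math. Phys. 21 (2009) 781.

[12] J. A. Casas and S. Dimopoulos, hep-ph/9606237.

[13] W. Hollik, E. Kraus, M. Roth, C. Rupp, K. Sibold and D. Stöckinger, hep-ph/0204350; N. Maggiore, O. Piguet and S. Wolf, hep-th/9604002; O. Piguet and S. Sorella, *Algebraic Renormalization* (Springer, 1995).

[14] C. Becchi, hep-th/9607188; Y. Igarashi, K. Itoh and H. Sonoda, arXiv:0909.0327.

[15] S. Weinberg, Phys. Rev. D 8 (1973) 3497; J. C. Collins, *Renormalization* (Cambridge University Press, 1984).

[16] A. de Gouvêa, J. Herrero-García and A. Kobach, arXiv:1404.4057; A. Kobach, arXiv:1604.05726.

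[17] M. E. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.

[18] B. Henning, X. Lu and H. Murayama, arXiv:1404.1058.
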